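\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}

\title{Extended Justified Representation Is Hard with Two Fixed Qualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of extended justified representation (EJR) in
approval-based multiwinner voting with candidate qualities. Boehmer, Dong,
Kreisel, and Utke proved that computing a value-EJR committee is NP-hard,
using a quality that tends to zero as the instance grows. We show that two
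\emph{fixed} qualities already rule out efficient algorithms. For every
$\beta\in(0,1)$ whose inverse is not an integer, no polynomial-time algorithm
finds a value-EJR committee on instances with qualities $\beta$ and $1$,
unless $\mathrm{FPT}=\mathrm{W}[1]$. The same therefore holds for EJR in
committee elections with additive utilities in $\{0,2,3\}$, which answers the
constant-utility case left open by Baharav, de Raaij, and Totschnig. We also
determine the exact complexity of the general problem: it is
$\FPNP$-complete. Completeness holds for a fixed set of three qualities, two
of them irrational. It also holds for two almost equal qualities, even if
only the weaker \emph{reciprocal} value-EJR is required.
\end{abstract}

\section{Introduction}

A committee is proportional if every large group of voters with common
interests is represented according to its size. For approval ballots, a
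standard way to make this precise is extended justified representation
\citep{ABC17}, and committees satisfying it can be found in polynomial time
\citep{AEH18}. In many applications, approved candidates are not equally
valuable. \citet{BDKU26} model this by giving every candidate a
\emph{quality}. Their axiom \emph{value-EJR} measures representation by the
total quality of the selected candidates that a voter approves.

Value-EJR committees always exist, but \citet{BDKU26} show that finding one is
NP-hard. Their reduction uses two qualities whose ratio grows polynomially
with the input. Three questions remain.

\begin{description}
\item[Fixed qualities.] Qualities often come from a short scale of grades. Is
the problem tractable when the scale is fixed? For the more general model of
additive utilities bounded by a constant, \citet{BRT26} list the complexity of
EJR as unknown.
\item[Reciprocal entitlements.] \citet{BDKU26} introduce a weaker, reciprocal
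version of value-EJR and show that it is compatible with retaining $\frac34$
of the maximum total quality. Their rule takes exponential time, and they leave
open whether the axiom can be satisfied efficiently.
\item[Exact complexity.] Is NP-hardness the correct lower bound?
\end{description}

\subsection{Our Contributions}

In Section~\ref{sec:gadgets}, we develop our main tool. The known reduction
gives each voter a private candidate that is worth as much as a large number of
other candidates together. We construct gadgets that have the same effect but
use only candidates of comparable quality.

In Section~\ref{sec:fixed}, we address the first question. Fix any two
qualities such that the larger is not an integer multiple of the smaller.
We show that no polynomial-time algorithm computes a value-EJR committee on
instances with these qualities unless $\mathrm{FPT}=\mathrm{W}[1]$
(Theorem~\ref{thm:fixed}). Under the exponential time hypothesis (ETH), we
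obtain a quasi-polynomial lower bound. The number of qualities is optimal,
since value-EJR with a single quality is standard EJR.

In Section~\ref{sec:exact}, we answer the other two questions. Computing a
value-EJR committee is $\FPNP$-complete, and so is computing a reciprocal
value-EJR committee (Theorem~\ref{thm:exact}). Hardness holds with the two
qualities $1$ and $\frac{n}{n+1}$, where $n$ is the number of voters. For
value-EJR, it also holds with a fixed set of three qualities derived from the
golden ratio.

Our results have two limitations. For fixed \emph{rational} qualities, our
lower bound assumes $\mathrm{FPT}\ne\mathrm{W}[1]$, which is a stronger
assumption than $\mathrm{P}\neq\mathrm{NP}$. Moreover, it does not cover scales
in which every quality divides the next, such as $\{\frac12,1\}$.

\subsection{Related Work}

Closest to our work is the NP-hardness theorem of \citet{BDKU26}. We reuse two
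of its ideas: giving up a private candidate frees exactly one seat, and making
many copies of each candidate forces voters to have many approvals in common.
Private candidates also appear in the work of \citet{BRT26}, who prove
NP-hardness for the stronger axiom of full justified representation (FJR) with
utilities in $\{0,\dots,5\}$. For EJR, they rule out \emph{sequential} rules
for utilities in $\{0,1,2,3\}$, and rules with bounded lookahead for constant
utilities. Our lower bound applies to all polynomial-time algorithms.

On the positive side, for approval utilities one can efficiently satisfy FJR
\citep{FP26} and even find a core committee \citep{BGP26}. For additive
utilities, the Method of Equal Shares satisfies EJR up to one candidate
\citep{PPS21}; see \citet{NT26} and \citet{Sko26} for stronger guarantees of
this kind. Our results show that exact EJR is out of reach for efficient rules
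already with two positive utility values.

We use three classical tools: set systems with small pairwise intersections
\citep{NW94}, the identity behind Rayleigh's theorem on Beatty sequences, and
the encoding of computations by lexicographically first maximal solutions
\citep{Cook85}.

\section{Model}\label{sec:model}

We use the model of \citet{BDKU26} and write $[x]=\{1,\dots,x\}$. An instance
$\mathcal I$ has a set $V$ of $n$ voters, a set $C$ of $m$ candidates, an
approval set $A_i\subseteq C$ for each voter $i$, a quality $h_c\in(0,1]$ for
each candidate $c$, and a size $k\in[m]$. A \emph{committee} is a set of $k$
candidates. For $T\subseteq C$, let $h(T)=\sum_{c\in T}h_c$. The
\emph{utility} of voter $i$ for a committee $W$ is $h(A_i\cap W)$. For
$S\subseteq V$, let $C_{\cap S}=\bigcap_{i\in S}A_i$.

\paragraph{Proportionality Notions.}
All notions in this paper have the following form: for certain pairs $(S,T)$
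with $\emptyset\neq S\subseteq V$ and $T\subseteq C_{\cap S}$, some voter in
$S$ must have utility at least $h(T)$. A committee satisfies
\begin{itemize}[nosep]
\item \emph{value-EJR} if this holds whenever $|S|\ge |T|\cdot\frac nk$;
\item \emph{reciprocal value-EJR} if this holds whenever
$|S|\ge\sum_{c\in T}\frac1{h_c}\cdot\frac nk$.
\end{itemize}
Value-EJR implies reciprocal value-EJR. To treat both at once, we call a
committee \emph{$q$-fair}, for a positive integer $q$, if the requirement holds
whenever $|S|\ge q|T|$. The following is immediate.

\begin{observation}\label{obs:fair}
If $q\ge\frac nk$, then every value-EJR committee is $q$-fair. If all
qualities are at least $\frac nk$, then every reciprocal value-EJR committee is
$1$-fair.
\end{observation}

A value-EJR committee always exists \citep{PPS21,BDKU26}. It is obtained from
the empty set by repeatedly choosing a violated pair $(S,T)$ with maximum
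$h(T)$ and adding $T$. The chosen groups $S$ are disjoint, so this takes at
most $n$ rounds and selects at most $k$ candidates. The remaining seats are
filled arbitrarily.

\paragraph{Complexity Notions.}
The class $\FPNP$ contains the functions computable in polynomial time with an
NP oracle. We call a search problem \emph{$\FPNP$-complete} if two conditions
hold. First, some solution can be computed in $\FPNP$. Second, every function
in $\FPNP$ can be evaluated in polynomial time by constructing one instance and
decoding an arbitrary solution of it. We write $|\mathcal I|$ for the encoding
length of an instance.

\section{Replacing Private Candidates}\label{sec:gadgets}

Suppose that $q=\frac nk$ voters approve a private candidate of very high
quality $\lambda$. These voters occupy one seat, unless one of them obtains
utility $\lambda$ elsewhere. Obtaining a large part of $\lambda$ elsewhere
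saves nothing. The next definition isolates this property.

\begin{definition}\label{def:gadget}
Let $Q$ be a set of $q$ voters. A \emph{$\lambda$-gadget for $Q$} of
\emph{weight} $K$ consists of $qK$ new voters, called \emph{helpers}, and at
least $K+1$ new candidates. Helpers approve only candidates of the gadget. The
members of $Q$ all approve the same candidates of the gadget, whose total
quality is $\lambda$. No other voter approves any candidate of the gadget.

The \emph{excess} $e$ of the gadget under a committee is the number of its
selected candidates minus $K$. We require the following for every $q$-fair
committee of every instance containing the gadget.
\begin{enumerate}[label=(G\arabic*),nosep]
\item We have $e\ge0$.
\item If $e=0$, then no gadget candidate approved by $Q$ is selected, and some
member of $Q$ has utility at least $\lambda$.
\end{enumerate}
The gadget is \emph{closed} if $e=0$ and \emph{open} if $e\geq1$.
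\end{definition}

The members of $Q$ may approve further candidates and may have several gadgets.

\subsection{Gadgets with Two Fixed Qualities}

\begin{table}
\caption{A $2$-gadget of weight $3$ for $Q=\{v\}$, with $q=1$ and
$\beta=\frac23$.}\label{tab:gadget}
\centering
\begin{tabular}{ccccccccc}
\toprule
 & $t_1$ & $t_2$ & $b_1$ & $b_1'$ & $b_2$ & $b_2'$ & $p_1$ & $p_2$\\
quality & $1$ & $1$ & $\frac23$ & $\frac23$ & $\frac23$ & $\frac23$ & $1$ & $1$\\
\midrule
$v$   & \checkmark & \checkmark & & & & & & \\
$z_0$ & \checkmark & \checkmark & \checkmark & \checkmark & \checkmark & \checkmark & & \\
$z_1$ & & & \checkmark & \checkmark & & & \checkmark & \\
$z_2$ & & & & & \checkmark & \checkmark & & \checkmark\\
\bottomrule
\end{tabular}
\end{table}

To build intuition, consider Table~\ref{tab:gadget}. Each of the groups
$\{z_0,z_1\}$ and $\{z_0,z_2\}$ is entitled to utility $\frac43$, and each of
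$z_1,z_2$ is entitled to utility $1$. The only ways to meet these demands with
three seats are $\{b_1,b_1',p_2\}$ and $\{b_2,b_2',p_1\}$. Neither gives
anything to $v$, and both leave $z_0$ with utility below $2$. The demand of the
group $\{v,z_0\}$ must then be met through $v$, who needs utility $2$ from
elsewhere. We now iterate this construction, replacing $p_1$ and $p_2$ by
gadgets.

\begin{lemma}\label{lem:recursive}
Let $\beta\in(0,1)$ be such that $1/\beta$ is not an integer, and let
$x=\lceil1/\beta\rceil$. For all positive integers $a$ and $q$, there is an
$a$-gadget for $q$ voters that uses only the qualities $\beta$ and $1$ and has
at most $a!\,(2x)^{a-1}$ candidates. It can be constructed in time polynomial
in its size.
\end{lemma}

\begin{proof}
The assumption on $\beta$ gives
\begin{equation}\label{eq:x}
(x-1)\beta<1<x\beta<2 .
\end{equation}
We use induction on $a$. For $a=1$, a single candidate of quality $1$ approved
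by $Q$ is a gadget of weight $0$.

Suppose that we have $a$-gadgets of weight $K_a$ with $m_a$ candidates. The
$(a+1)$-gadget for $Q$ consists of the following parts.
\begin{itemize}[nosep]
\item A set $H$ of $aq$ helpers, and a set $T$ of $a+1$ candidates of quality
$1$ approved by $H\cup Q$.
\item For each $i\in[a+1]$, disjoint sets $Z_{i,1},\dots,Z_{i,x-1}$ of $q$ new
helpers each, with union $Z_i$, and an $a$-gadget for each $Z_{i,j}$.
\item For each $i\in[a+1]$, a set $T_i$ of $a-1$ candidates of quality $1$ and
$x$ candidates of quality $\beta$, approved by $H\cup Z_i$.
\end{itemize}
The weight is $K_{a+1}=a+(a+1)(x-1)(K_a+1)$, and the number of candidates is
$m_{a+1}=(a+1)\bigl(a+x+(x-1)m_a\bigr)$. Since $m_a\ge K_a+1$ and $m_a\ge a$,
we get $K_{a+1}+1\le m_{a+1}\le2x(a+1)m_a$. This proves the size bound.

Let $W$ be $q$-fair. Let $s$ be the number of selected candidates in
$T\cup T_1\cup\dots\cup T_{a+1}$, and let $e_{i,j}\ge0$ be the excess of the
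gadget for $Z_{i,j}$. The excess of the whole gadget is
\[
e=s-a+\sum_{i,j}(e_{i,j}-1).
\]
Let $\rho$ be the number of indices $i$ such that $e_{i,j}=0$ for some $j$.

\smallskip\noindent\emph{Case 1: $\rho=0$.}
Then $e\ge s-a$, and we show that $s\ge a+1$. Otherwise, one of the $a+1$ sets
$T_i$ is disjoint from $W$. The voters in $Z_i$ then get utility only from
their own gadgets, and hence have utility at most $a$. The voters in $H$ have
utility at most $s\le a$. However, $|H\cup Z_i|=q|T_i|$ and
$h(T_i)=a-1+x\beta>a$ by~\eqref{eq:x}. This contradicts $q$-fairness. Thus
$e\ge1$.

\smallskip\noindent\emph{Case 2: $\rho\ge1$.}
If $e_{i,j}=0$, then (G2) for the inner gadget gives $h(T_i\cap W)\ge a$. Every
proper subset of $T_i$ has total quality at most $a-1+(x-1)\beta<a$, so
$T_i\subseteq W$. Hence $s\ge\rho(a+x-1)$, and
\[
e\ \ge\ s-a-\rho(x-1)\ \ge\ (\rho-1)a\ \ge\ 0 .
\]
If $e=0$, then $\rho=1$ and $s=a+x-1$, so the $s$ selected candidates are
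exactly those of one set $T_i$. In particular, $T\cap W=\emptyset$, and the
voters in $H$ have utility $a-1+x\beta<a+1$. Since $|H\cup Q|=q|T|$, some member
of $Q$ has utility at least $h(T)=a+1$. This proves (G1) and (G2).
\end{proof}

\subsection{Gadgets of Linear Size}

The gadgets above have exponential size. With a suitable choice of qualities,
rounding alone produces the same effect, and linear size suffices. Let
$\varphi=(\sqrt5-1)/2$, so that $\varphi+\varphi^2=1$.

\begin{lemma}\label{lem:linear}
Let $q=1$ and let $a\ge2$ be an integer. In each of the following cases, there
is a $\lambda$-gadget with $a-1<\lambda<a$ and $O(a)$ helpers and candidates.
\begin{enumerate}[label=(\alph*),nosep]
\item The qualities are $\beta$ and $1$, where $1-\frac1a<\beta<1$. Here the
weight is $a-1$.
\item The qualities are $\varphi^2$, $\varphi$, and $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
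(a) Take a set $H$ of $a-1$ helpers who approve $a-1$ candidates of their own,
of quality $1$. Add a set $T$ of $a$ candidates of quality $\beta$ approved by
$H\cup Q$. Then $\lambda=a\beta\in(a-1,a)$.

Suppose that a $1$-fair committee contains $y$ members of $T$. The helpers need
utility $a-1$, so at least $a-1-\lfloor y\beta\rfloor$ of their own candidates
are selected. Thus $e\ge y-\lfloor y\beta\rfloor$, which is nonnegative, and
positive if $y\ge1$. If $e=0$, then $y=0$ and the helpers have utility at most
$a-1<\lambda$. Fairness for $(H\cup Q,T)$ now gives (G2).

(b) Let $p=\lfloor a/\varphi^2\rfloor$ and $\lambda=p\varphi^2$. Since
$\varphi^2$ is irrational, $\lambda\in(a-1,a)$. Take a set $H_1$ of $a-1$
helpers with $a-1$ candidates of their own, of quality $1$. Take a set $H_2$ of
$p-a$ helpers with $p-a$ candidates of their own, of quality $\varphi$. Add a
set $T$ of $p$ candidates of quality $\varphi^2$ approved by
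$H_1\cup H_2\cup Q$. The weight is $p-1$.

Suppose that a $1$-fair committee contains $y$ members of $T$. Then at least
$a-1-\lfloor y\varphi^2\rfloor$ of the own candidates of $H_1$ are selected,
and at least $p-a-\lfloor y\varphi\rfloor$ of those of $H_2$. Hence
\[
e\ \ge\ y-\lfloor y\varphi^2\rfloor-\lfloor y\varphi\rfloor .
\]
The right-hand side is $0$ for $y=0$. It is $1$ for $y\ge1$, because
$y\varphi^2$ and $y\varphi$ are irrational and sum to $y$. If $e=0$, then
$y=0$. The voters in $H_1$ then have utility at most $a-1<\lambda$, and those
in $H_2$ have utility at most $(p-a)\varphi<(p-p\varphi^2)\varphi=\lambda$.
Fairness for $(H_1\cup H_2\cup Q,T)$ gives (G2).
\end{proof}

\section{Hardness of Computing Proportional Committees}

\subsection{Two Fixed Qualities}\label{sec:fixed}

We can now state our main result.

\begin{theorem}\label{thm:fixed}
Fix $\beta\in(0,1)$ such that $1/\beta$ is not an integer, and consider
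instances in which every quality is $\beta$ or $1$. If a value-EJR committee
can be computed on these instances in polynomial time, then
$\mathrm{FPT}=\mathrm{W}[1]$. If it can be computed in time
$|\mathcal I|^{O((\log|\mathcal I|)^{1/18})}$, then ETH fails.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. We reduce from finding a clique of
size $\kappa$ in a graph with $\nu$ vertices. Since the gadgets of
Lemma~\ref{lem:recursive} are exponentially large, we use them only with a
value $a$ that depends on $\kappa$ alone. The group of voters that encodes the
clique can then be entitled to only a bounded number of seats. To fit the graph
into such a group, we represent each vertex by a subset of a pool of
$\mathrm{poly}(\kappa)\cdot\log\nu$ voters, and we choose a large quota $q$.
Attaching a gadget to \emph{every} set of $q$ pool voters makes each of them
cost essentially a $\frac1q$-fraction of a seat.

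With additive utilities and unit costs, EJR requires for all $S$ and $T$ with
$|S|\ge|T|\frac nk$ that some voter in $S$ has utility at least
$\sum_{c\in T}\min_{i\in S}u_i(c)$ \citep{PPS21,BRT26}. If $u_i(c)$ is $h_c$
for $c\in A_i$ and $0$ otherwise, this is value-EJR. The axiom is invariant
under scaling all utilities, and it is preserved when candidates are added to
an outcome. This gives the following consequence.

\begin{corollary}
Fix positive integers $r<s$ such that $r$ does not divide $s$. Unless
$\mathrm{FPT}=\mathrm{W}[1]$, no polynomial-time rule satisfies EJR in
committee elections with additive utilities in $\{0,r,s\}$. In particular, this
holds for utilities in $\{0,2,3\}$.
\end{corollary}

\subsection{The Exact Complexity}\label{sec:exact}

The greedy procedure of Section~\ref{sec:model} solves a sequence of NP-hard
problems, each depending on the answers to the previous ones. Every rule
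satisfying value-EJR has to be able to solve such a sequence.

\begin{theorem}\label{thm:exact}
\begin{enumerate}[label=(\alph*)]
\item For rational qualities, computing a value-EJR committee and computing a
reciprocal value-EJR committee are both $\FPNP$-complete. This holds already if
every quality is $\frac n{n+1}$ or $1$.
\item Computing a value-EJR committee is $\FPNP$-complete if every quality is
one of the three fixed numbers $\varphi^2,\varphi,1$.
\end{enumerate}
\end{theorem}

In part (b), the input specifies one of three labels for each candidate. We
prove the theorem in Appendix~\ref{app:exact} by forcing every proportional
committee to reveal the lexicographically first $\kappa$-clique of a graph. By
part (a), unless $\mathrm P=\mathrm{NP}$, the exponential-time rule of
\citet{BDKU26} for reciprocal value-EJR has no polynomial-time replacement,
even if its $\frac34$ quality guarantee is dropped.

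\section{Conclusion}

We showed that the hardness of value-EJR does not depend on large differences
between qualities. It persists for two fixed qualities with a non-integer
ratio, and for two qualities whose ratio tends to one. In general, both
value-EJR and its reciprocal version are $\FPNP$-complete to satisfy.

Two questions remain open. First, by rescaling, Theorem~\ref{thm:fixed} covers
every fixed scale of qualities except those in which each quality divides the
next. For $\{\frac12,1\}$, no integer $x$ satisfies~\eqref{eq:x}, and we know
neither a lower bound nor an efficient algorithm. Second, we do not know whether
the problem is NP-hard for some fixed scale of rational qualities, or whether
every such scale admits a quasi-polynomial algorithm.

\appendix

\section{Hardness for Two Fixed Qualities}\label{app:fixed}

In this section, we prove Theorem~\ref{thm:fixed}. We first construct a
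standard family of sets with small pairwise intersections.

\begin{lemma}\label{lem:design}
Let $\nu,d,q$ be positive integers with $2^{dq}\ge\nu$. In time polynomial in
$\nu$, $d$, and $q$, one can compute a set $U$ of size $d^3q$ and subsets
$D_1,\dots,D_\nu\subseteq U$ of size $d^2q$ such that $|D_u\cap D_v|\le4dq$ for
all $u\ne v$.
\end{lemma}

\begin{proof}
Let $U=[d^2q]\times[d]$, and let $D_u$ be the graph of a function
$f_u\colon[d^2q]\to[d]$. For independent and uniformly random function values,
\[
\mathbb E\sum_{u<v}2^{|D_u\cap D_v|}
\ \le\ \nu^2\Bigl(1+\frac1d\Bigr)^{d^2q}\ \le\ 2^{2dq}\cdot2^{2dq}.
\]
Fix the function values one at a time so that the conditional expectation never
increases. This takes polynomial time: the conditional expectation of each
summand is a product over the positions in $[d^2q]$, and each factor is $1$,
$2$, or $1+\frac1d$. At the end, every summand is at most $2^{4dq}$.
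\end{proof}

We reduce from \textsc{Clique}, which is W[1]-hard when parameterized by the
clique size \citep{DF95}. Let $G$ be a graph with vertex set $[\nu]$, and let
$\kappa$ be the clique size, where $3\le\kappa\le\nu$.

\paragraph{Construction.}
Set
\begin{gather*}
g=\binom\kappa2,\qquad d=2\kappa(\kappa+1)+1,\qquad
q=\Bigl\lceil\frac{\log_2\nu}{d}\Bigr\rceil,\qquad \Omega=d^3,\\
\sigma=\Omega-\kappa d^2-1,\qquad B=g\Omega^2+2,\qquad \ell=gB .
\end{gather*}
Note that $1\le\sigma<\ell$. Take $U,D_1,\dots,D_\nu$ from
Lemma~\ref{lem:design}, so that $|U|=\Omega q$. The union of any $\kappa$ of
the sets $D_u$ has size at most $\kappa d^2q$. The union of any $\kappa+1$ of
them has size at least
\begin{equation}\label{eq:union}
(\kappa+1)d^2q-\binom{\kappa+1}{2}4dq\ =\ (\kappa d^2+d)\,q .
\end{equation}
The instance consists of the following parts. All gadgets come from
Lemma~\ref{lem:recursive}.
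\begin{itemize}[nosep]
\item The elements of $U$ are the \emph{pool voters}. For every $Q\subseteq U$
with $|Q|=q$, there is an $(\ell-1)$-gadget for $Q$, called a \emph{pool
gadget}.
\item There are $\ell-\sigma$ disjoint groups of $q$ \emph{filler voters}. Each
group has an $(\ell-1)$-gadget, called a \emph{filler gadget}.
\item For every edge $\{u,v\}$ of $G$, there are $B$ \emph{edge candidates} of
quality $1$. They are approved by all filler voters and by the pool voters
outside $D_u\cup D_v$.
\end{itemize}
Let $K^*$ be the total weight of these gadgets and set
$k=K^*+\Omega+\ell-\sigma$. Then $n=qk$, so every value-EJR committee is
$q$-fair. There are at least $\Omega+\ell-\sigma$ gadgets, and each has more
candidates than its weight, so $m\ge k$.

Since $d\ge25$, the number of pool gadgets is
\[
\binom{d^3q}{q}\le(3d^3)^q\le2^{dq}\le2^d\nu .
\]
Moreover, $\ell=O(\kappa^{16})$, so each gadget has
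$2^{O(\ell\log\ell)}=2^{O(\kappa^{17})}$ candidates and at most $q$ times as
many helpers. The instance can therefore be constructed in time
\begin{equation}\label{eq:size}
2^{O(\kappa^{17})}\cdot\nu^{O(1)} .
\end{equation}

\paragraph{Counting Seats.}
Fix a value-EJR committee $W$, and let $Y$ be the set of edge candidates in
$W$. Let $\omega$ be the number of open pool gadgets and $f$ the number of
closed filler gadgets. The excesses of the pool and filler gadgets sum to
$\Omega+\ell-\sigma-|Y|$. By (G1), this sum is at least
$\omega+\ell-\sigma-f$. Hence
\begin{equation}\label{eq:seats}
|Y|+\omega\ \le\ \Omega+f .
\end{equation}
By (G2), $f>0$ is possible only if $|Y|\ge\ell-1$.

Let $X$ be the set of pool voters who approve at least $\ell-1$ members of $Y$.
Call a pool voter \emph{covered} if it belongs to a set $Q$ whose pool gadget
is open, and let $P$ be the set of covered voters. By (G2), a pool voter
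outside $P$ gets no utility from any gadget. A pool voter outside $X\cup P$
therefore has utility below $\ell-1$. If there were $q$ such voters, their pool
gadget would be closed, contradicting (G2). Thus
\begin{equation}\label{eq:cover}
|X|+\omega q\ \ge\ |X|+|P|\ >\ (\Omega-1)q .
\end{equation}

\begin{lemma}\label{lem:yes}
If $G$ has a $\kappa$-clique, then $Y\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $Y=\emptyset$. Then $X=\emptyset$ and $f=0$. We get
$\omega\le\Omega$ from~\eqref{eq:seats} and $|P|>(\Omega-1)q$
from~\eqref{eq:cover}. The number of pool voters that belong to two or more
sets $Q$ with an open gadget is at most $\omega q-|P|<q$. All other pool
voters, and all filler voters, have utility at most $\ell-1$.

Let $T$ consist of the $gB=\ell$ edge candidates for the edges of the clique.
At least $(\Omega-\kappa d^2)q=(\sigma+1)q$ pool voters approve all of $T$, and
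at least $\sigma q$ of them have utility at most $\ell-1$. Together with the
$(\ell-\sigma)q$ filler voters, they form a group of size at least $q|T|$ in
which nobody has utility $h(T)=\ell$. This contradicts $q$-fairness.
\end{proof}

\begin{lemma}\label{lem:no}
If $Y\ne\emptyset$, then $G$ has a $\kappa$-clique.
\end{lemma}

\begin{proof}
We first show that $Y$ and $X$ are large, and then extract a clique from $Y$.

\smallskip\noindent\emph{Claim 1: $\ell-1\le|Y|\le\ell-1+\Omega$.}
If $|Y|<\ell-1$, then $X=\emptyset$ and $f=0$. Now~\eqref{eq:cover} gives
$\omega\ge\Omega$, and~\eqref{eq:seats} gives $Y=\emptyset$, a contradiction.
The upper bound follows from~\eqref{eq:seats} and $f\le\ell-\sigma\le\ell-1$.

\smallskip\noindent\emph{Claim 2: $|X|>(\sigma-2)q$.}
By~\eqref{eq:seats} and Claim~1, we have
$\omega\le\Omega+(\ell-\sigma)-(\ell-1)=\Omega-\sigma+1$. Substituting this
into~\eqref{eq:cover} proves the claim.

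\smallskip\noindent\emph{Claim 3: There are candidates for $g$ distinct edges
that are all approved by the same set of more than $(\sigma-3)q$ pool voters.}
By Claim~1, each voter in $X$ disapproves at most $\Omega$ members of $Y$.
There are therefore at most $\Omega^2q$ disapprovals between $X$ and $Y$. Hence
at most $g\Omega^2$ members of $Y$ are disapproved by more than $q/g$ voters in
$X$. At least
\[
\ell-1-g\Omega^2=(g-1)B+1
\]
members of $Y$ remain, and they include candidates for $g$ distinct edges. All
but at most $q$ voters in $X$ approve these $g$ candidates. The claim follows
from Claim~2.

\smallskip
Consider the $g$ edges from Claim~3. The union of the sets $D_u$ over their
endpoints $u$ has size less than $(\Omega-\sigma+3)q=(\kappa d^2+4)q$.
By~\eqref{eq:union}, there are at most $\kappa$ endpoints. Since
$g=\binom\kappa2$, the edges form a $\kappa$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
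The constructed instance has a value-EJR committee. By Lemmas~\ref{lem:yes}
and~\ref{lem:no}, any such committee contains an edge candidate if and only if
$G$ has a $\kappa$-clique. By~\eqref{eq:size}, a polynomial-time algorithm
would solve \textsc{Clique} in time $2^{O(\kappa^{17})}\nu^{O(1)}$, which
implies $\mathrm{FPT}=\mathrm W[1]$.

Under ETH, $3$-colorability of graphs with $N$ vertices cannot be decided in
time $2^{o(N)}$ \citep{IPZ01}. Given such a graph, split its vertices evenly
into $\kappa=\lceil N^{1/18}\rceil$ groups. Let $G$ have a vertex for every
proper $3$-coloring of each group, and join compatible colorings of different
groups. Then $G$ has a $\kappa$-clique if and only if the given graph is
$3$-colorable, and $\nu\le\kappa3^{\lceil N/\kappa\rceil}$.
By~\eqref{eq:size}, our instance is constructed in time $2^{O(N^{17/18})}$. An
algorithm with running time $|\mathcal I|^{O((\log|\mathcal I|)^{1/18})}$
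solves it in time $2^{O(N^{323/324})}$, contradicting ETH.
\end{proof}

\section{Completeness for \texorpdfstring{$\FPNP$}{FP\^{}NP}}\label{app:exact}

In this section, we prove Theorem~\ref{thm:exact}.

\paragraph{Membership.}
Each round of the greedy procedure from Section~\ref{sec:model} can be
implemented with an NP oracle. We find the maximum value $h(T)$ of a violated
pair by binary search, and then find a pair attaining it by prefix search. For
rational qualities, we first scale all qualities to integers. In part (b),
there are only polynomially many possible values $h(T)$, and they can be
compared exactly in polynomial time. The resulting committee satisfies
value-EJR, and hence reciprocal value-EJR.

\paragraph{The Source Problem.}
Let $G$ be a graph with vertex set $[\nu]$ and let $2\le\kappa\le\nu$. Define
$J\subseteq[\nu]$ recursively by
\begin{equation}\label{eq:greedy}
j\in J\iff\text{some $\kappa$-clique of $G$ contains }(J\cap[j-1])\cup\{j\}.
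\end{equation}
Computing $J$ is $\FPNP$-hard. Indeed, \citet{Kre88} shows that computing the
lexicographically maximum satisfying assignment of a Boolean formula, if one
exists, is $\FPNP$-complete. We may assume that the formula is in conjunctive
normal form, by adding auxiliary variables and ordering them last. For each
variable, create a group of two vertices, one per literal. For each clause,
create a group with one vertex per literal in it. Join two vertices if they lie
in different groups and their literals are not complementary. Let $\kappa$ be
the number of groups, and number the positive literals of the variable groups
first, in the order of the variables. If the formula is unsatisfiable, then
$J=\emptyset$. Otherwise, the positive literals in $J$ describe its
lexicographically maximum satisfying assignment.

\paragraph{Construction.}
Let $g=\binom\kappa2$. The instance is built from a sequence of \emph{gates}.
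There is a \emph{test} for each $j\in[\nu]$, and there are two \emph{relays}
$R_{ij}$ and $R'_{ij}$ for each pair $i<j$. For $i=1,\dots,\nu$, we list test
$i$, followed by $R_{ij},R'_{ij}$ for each $j>i$. The $r$-th gate from the end
of this list has \emph{level} $g(4\nu^3+r)$, so levels strictly decrease along
the list.

A relay of level $\ell$ has $\ell$ candidates. A test of level $\ell$ has
$\ell/g$ candidates for each edge of $G$. All these \emph{gate candidates} have
quality $1$. Each gate has \emph{required} voters, who approve all its
candidates, and each test also has \emph{optional} voters.
\begin{itemize}[nosep]
\item For $i<j$, voter $p_{ij}$ is required in test $i$ and in $R_{ij}$, and
voter $p'_{ij}$ is required in $R_{ij}$ and in $R'_{ij}$.
\item For $u\ne j$, voter $w_{j,u}$ is optional in test $j$ and approves its
candidates for the edges not containing $u$. If $u<j$, this voter is also
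required in $R'_{uj}$.
\item Each gate has further required voters, called \emph{fillers}, who belong
to no other gate. Their number is chosen so that a relay of level $\ell$ has
exactly $\ell$ required voters, and a test of level $\ell$ has exactly
$\ell-(\nu-\kappa)$.
\end{itemize}
We call all these voters \emph{core voters}. At most $2\nu^2$ of them are not
fillers. Each core voter receives a gadget from Lemma~\ref{lem:linear}, where
$a$ is the level of the last gate to which the voter belongs. We call the voter
\emph{closed} if this gadget is closed.

The instance consists of two disjoint copies of this construction, and we set
$k=n+1$. The gadgets contain at least $n$ candidates, so $m\ge k$. For
part~(a), we use the gadgets of Lemma~\ref{lem:linear}(a) with
$\beta=\frac n{n+1}$. This is possible because their weights do not depend on
$\beta$ and because $a\le n$. For part~(b), we use the gadgets of
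Lemma~\ref{lem:linear}(b). In both cases, the instance has polynomial size. By
Observation~\ref{obs:fair}, every committee $W$ satisfying the axiom in
question is $1$-fair.

Since $k=n+1$, one of the copies contains at most $n/2$ members of $W$. We can
find such a copy by counting, and we consider only this copy from now on. A
gate of level $\ell$ \emph{fires} if at least $\ell$ of its candidates are
selected. The following lemma completes the proof of Theorem~\ref{thm:exact}.

\begin{lemma}
Test $j$ fires if and only if $j\in J$.
\end{lemma}

\begin{proof}
Let $y_\gamma$ be the number of selected candidates of gate $\gamma$, and let
$\ell_\gamma$ be its level. The copy has at most as many selected candidates as
voters. By (G1), this implies
\begin{equation}\label{eq:budget}
\sum_\gamma y_\gamma\ \le\ \text{the number of closed voters}.
\end{equation}
By (G2), a closed voter with parameter $a$ has utility greater than $a-1$ from
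gate candidates, and so approves at least $a$ selected gate candidates. In
particular, a filler can be closed only if its gate fires. As each gate
$\gamma$ has at most $\ell_\gamma$ fillers, \eqref{eq:budget} gives
\begin{equation}\label{eq:surplus}
\sum_{\gamma\text{ does not fire}}y_\gamma
+\sum_{\gamma\text{ fires}}(y_\gamma-\ell_\gamma)\ \le\ 2\nu^2 .
\end{equation}
All levels exceed $2\nu^2$, so every closed voter belongs to a firing gate. We
\emph{charge} each closed voter to the first firing gate to which it belongs.
For a firing test $j$, let $X_j$ be the set of vertices $u$ such that $w_{j,u}$
is charged to test $j$.

\smallskip\noindent\emph{Claim 1: A firing gate $\gamma$ has
$y_\gamma=\ell_\gamma$, and all its required voters are charged to it. Every
other gate has $y_\gamma=0$. If test $j$ fires, then $[\nu]\setminus X_j$ is a
$\kappa$-clique.}

Consider a firing test $j$ of level $\ell$ and a vertex $u\in X_j$. If
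$w_{j,u}$ belongs to another gate, then that gate is earlier and does not fire.
By~\eqref{eq:surplus}, the voter approves at least $\ell-2\nu^2$ of the at most
$\ell+2\nu^2$ selected candidates of the test. It therefore disapproves at most
$4\nu^2$ of them. Thus at least $\ell-4\nu^3>(g-1)\frac\ell g$ selected
candidates of the test are approved by all voters $w_{j,u}$ with $u\in X_j$.
These candidates represent at least $g$ distinct edges that avoid $X_j$. Hence
$|X_j|\le\nu-\kappa$, and in case of equality $[\nu]\setminus X_j$ is a
$\kappa$-clique.

It follows that every firing gate $\gamma$, whether a test or a relay, is
charged at most $\ell_\gamma\le y_\gamma$ voters. By~\eqref{eq:budget}, all
these inequalities are equalities, and the other gates have no selected
candidates. This proves the claim. In particular, two gates that share a
required voter cannot both fire.

\smallskip\noindent\emph{Claim 2: Suppose that a voter belongs to a gate
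$\gamma$ that does not fire. Its utility is less than $\ell_\gamma$ if it
belongs to no firing gate, or if it is charged to a later gate. In particular,
this holds if it is required in a later gate.}

In the first case, the voter gets utility only from its gadget, and this is
less than $a\le\ell_\gamma$. In the second case, the voter is closed, so its
utility is at most the level of the later gate. The last sentence follows from
these two cases and Claim~1.

\smallskip\noindent\emph{Claim 3: Let $i<j$. If test $i$ does not fire, then
$R'_{ij}$ does not fire. If test $i$ fires, then $w_{j,i}$ is not charged to
test $j$.}

Suppose that test $i$ does not fire. If $R_{ij}$ did not fire either, then by
Claim~2 all its required voters would have utility below its level. This would
contradict $1$-fairness for these voters and the candidates of $R_{ij}$. So
$R_{ij}$ fires, and $R'_{ij}$ does not, as they share the voter $p'_{ij}$.

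Now suppose that test $i$ fires and that $w_{j,i}$ is charged to test $j$. Then
$R_{ij}$ does not fire, as it shares $p_{ij}$ with test $i$. Nor does
$R'_{ij}$ fire, by the definition of charging. By Claim~2, all required voters
of $R'_{ij}$ have utility below its level, again contradicting $1$-fairness.

\smallskip
Let $J'$ be the set of indices of the firing tests. We show that $J'$
satisfies~\eqref{eq:greedy}, which implies $J'=J$.

If $j\in J'$, then $[\nu]\setminus X_j$ is a $\kappa$-clique by Claim~1. It
contains $j$ because there is no voter $w_{j,j}$, and it contains $J'\cap[j-1]$
by Claim~3.

Conversely, suppose that $j\notin J'$ and that some $\kappa$-clique $F$ contains
$(J'\cap[j-1])\cup\{j\}$. Let $\ell$ be the level of test $j$. Let $S$ consist
of the required voters of this test and the voters $w_{j,u}$ with $u\notin F$.
Then $|S|=\ell$, and all members of $S$ approve the $\ell$ candidates of the
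test for the edges within $F$. Each required voter of the test is a filler or
is required in a later gate. Each voter $w_{j,u}\in S$ belongs to no firing
gate: if $u<j$, then $u\notin J'$, so $R'_{uj}$ does not fire by Claim~3. By
Claim~2, all members of $S$ have utility less than $\ell$, contradicting
$1$-fairness.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aziz et~al.(2017)]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Aziz et~al.(2018)]{AEH18}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and
P.~Skowron. On the complexity of extended and proportional justified
representation. In \emph{AAAI}, 2018.

\bibitem[Baharav et~al.(2026)]{BRT26}
C.~Baharav, J.~de~Raaij, and A.~Totschnig. The complexity of justified
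representation with additive utilities. arXiv:2609.02030, 2026.

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters. Existence of the core in approval-based
committee elections. arXiv:2609.11912, 2026.

\bibitem[Boehmer et~al.(2026)]{BDKU26}
N.~Boehmer, C.~Dong, L.~Kreisel, and M.~Utke. Approval-based multiwinner voting
with candidate qualities. arXiv:2609.08830, 2026.

\bibitem[Cook(1985)]{Cook85}
S.~A. Cook. A taxonomy of problems with fast parallel algorithms.
\emph{Information and Control}, 64:2--22, 1985.

\bibitem[Downey and Fellows(1995)]{DF95}
R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness
II: On completeness for W[1]. \emph{Theoretical Computer Science},
141:109--131, 1995.

\bibitem[Frank and Peters(2026)]{FP26}
F.~Frank and J.~Peters. A polynomial-time rule satisfying full justified
representation. arXiv:2608.05397, 2026.

\bibitem[Impagliazzo et~al.(2001)]{IPZ01}
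R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly
exponential complexity? \emph{Journal of Computer and System Sciences},
63(4):512--530, 2001.

\bibitem[Krentel(1988)]{Kre88}
M.~W. Krentel. The complexity of optimization problems. \emph{Journal of
Computer and System Sciences}, 36(3):490--509, 1988.

\bibitem[Neoh and Teh(2026)]{NT26}
T.~Y. Neoh and N.~Teh. Strengthening proportionality in participatory budgeting
with additive utilities. arXiv:2609.08888, 2026.

\bibitem[Nisan and Wigderson(1994)]{NW94}
N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer
and System Sciences}, 49(2):149--167, 1994.

\bibitem[Peters et~al.(2021)]{PPS21}
D.~Peters, G.~Pierczy\'nski, and P.~Skowron. Proportional participatory
budgeting with additive utilities. In \emph{NeurIPS}, 2021.

\bibitem[Skowron(2026)]{Sko26}
P.~Skowron. Robust proportionality axioms for additive utilities.
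arXiv:2610.15516, 2026.

\end{thebibliography}
\end{document}
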